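\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{RHp}{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\ii{\mathrm{i}}\def\ee{\mathrm{e}}\def\dd{\mathrm{d}}\def\OO{\mathrm{O}}
\def\id{\mathrm{id}}\def\sC{\mathsf{C}}
\def\Ac{\mathcal{A}}\def\Cc{\mathcal{C}}\def\Dc{\mathcal{D}}\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}\def\Jc{\mathcal{J}}\def\Lc{\mathcal{L}}\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}\def\bk{\mathbf{k}}\def\by{\mathbf{y}}\def\bE{\mathbf{E}}
\def\bmu{{\boldsymbol{\mu}}}\def\Det{\det\nolimits_{\mathbb R}(\id+\mathrm V)}
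\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Real}{Re}\DeclareMathOperator{\Imag}{Im}

\title{Asymptotics of the time-dependent generalized sine kernel determinant
with poles on the real axis and at the saddle point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the large-$x$ asymptotics, including the constant, of the
finite-temperature Fredholm determinant studied by G\"ohmann, Kozlowski and
Minin, with no hypothesis on the zeros of its two symbols. The number and the
orders of the real zeros, the winding numbers and the jump $\tau$ at the saddle
point are arbitrary. A special case proves the conjecture of these authors on
$n$ real poles. We also let the saddle point approach and meet a real zero of
total order $m$. At coincidence the power $x^{-\tau^2/2}$ is replaced by a factor
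$\exp\{m^2(\ln x)^3/96\pi^2+\dots\}$, which we express through the Lambert
function. The crossover occurs at a distance of order $\sqrt{\ln x/x}$ and is
described by a Hankel determinant of Airy functions.
\end{abstract}

\tableofcontents

\section{Introduction}
In many integrable quantum systems, time-dependent correlation functions in
states of finite entropy are represented, or generated, by Fredholm determinants
of integrable operators \cite{IIKS,Deift}. Their behaviour along a ray in
space-time is governed by an oscillatory Riemann--Hilbert problem with a saddle
point. The classical example is the impenetrable Bose gas \cite{IIKV}.

The kernels in question generalize the sine kernel. The static kernel was
analysed on an interval in \cite{KKMST} and on the real line in \cite{Slavnov},
and the time-dependent kernel on an interval in \cite{Kozlowski}. G\"ohmann,
Kozlowski and Minin \cite{GKM} treated the time-dependent kernel on the real
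line. There the answer depends on the real zeros of two scalar symbols, which
they call poles. They obtained the asymptotics for no pole and for two simple
poles, under restrictions on $\tau$ and on the winding numbers, and conjectured
the leading term for any number of simple poles. The conjecture is used in
\cite{GKMW} for Bose gas states with more than two Fermi points. Gamayun
\cite{Gamayun} recovered the constant of the pole-free case from effective form
factors. Liu, Zhang, Wang and Qiao \cite{LZWQ} proved the pole-free formula for
a fixed phase and slowly decaying fillings, and list real zeros as an open
problem.

Theorem~\ref{thm:regular} below covers any number of poles of any order, with no
restriction on $\tau$ or on the winding numbers. It implies the conjecture. One
hypothesis on the zeros then remains, namely that the saddle point is not one of
them. It fails for the Bose gas on the ray that separates the space-like from
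the time-like regime, where $\tau$ is infinite. Theorems~\ref{thm:critical}
and~\ref{thm:lambert} remove it, uniformly in the distance between the saddle
point and the zero. To our knowledge the determinant has not been evaluated in
this regime before.

Several ideas come from earlier work. Sums over contours occur in the static
problem \cite{Slavnov,GZ} and are analogous to sums over Fisher--Hartwig
representations \cite{DIK}. We use the nonlinear steepest descent method
\cite{DZ}, following \cite{GKM} when the saddle point is not near a zero.
Otherwise we open a gap, as in the collisionless shock region of Deift,
Venakides and Zhou \cite{DVZ}. Kamvissis \cite{Kam} found this mechanism for
solutions of the focusing nonlinear Schr\"odinger equation with a real spectral
singularity. The exponent $F$ below is a stationary value of the smoothed-phase
functional used in \cite{Gamayun}. The finite-rank identities are of
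Christoffel--Darboux--Schlesinger type, cf.\ \cite{BC}. The only asymptotic result
on the determinant that we import is the pole-free formula for small fillings.

Section~\ref{sec:results} states the results and Section~\ref{sec:exact} collects
exact identities. Sections~\ref{sec:regular} and~\ref{sec:critical} contain the
asymptotic analysis. Section~\ref{sec:discussion} lists what remains open.

\section{Statement of the problem and main results}\label{sec:results}
\subsection{The Fredholm determinant}
Let $u,g,\nu,\vartheta$ be holomorphic in a strip $\Omega$ around $\mathbb R$. Put
\begin{equation}
e=\ee^{-\ii xu/2-g/2},\qquad
\sC(\lambda)=\int_{\mathbb R}\frac{\dd\mu}{2\pi\ii}\frac{e^{-2}(\mu)}{\mu-\lambda},
\qquad E=-e\,\sC_-+\frac{e^{-1}}{\ee^{-2\pi\ii\nu}-1}.
\end{equation}
The subscripts $\pm$ denote boundary values from the left and from the right of
an oriented contour. We study $\Det$ as $x\to+\infty$, where
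\begin{equation}\label{kernel}
V(\lambda,\mu)=\frac{\bE_L^\intercal(\lambda)\bE_R(\mu)}{\lambda-\mu},\qquad
\bE_L=\sin(\pi\nu)\binom{-e}{E},\qquad
\bE_R=\frac{4\vartheta\sin(\pi\nu)}{2\pi\ii}\binom{E}{e}.
\end{equation}

\subsection{Main notations and assumptions}
\begin{assumptions}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $u$ is real on $\mathbb R$ and grows at most polynomially in $\Omega$. Its only
critical point in $\Omega$ is $\lambda_0\in\mathbb R$, and $\kappa=-u''(\lambda_0)>0$.
For some $C,\eta>0$ and all small $y>0$ we have
$\Imag u(\lambda\mp\ii y)\ge Cy|\lambda|^\eta$ as $\lambda\to\pm\infty$.
\item $\nu$ and $g$ are bounded in $\Omega$.
\item $\vartheta\to0$ at both ends of $\Omega$. On $\mathbb R$ we have $\vartheta\ge0$ and
$\vartheta^{1/4}\in L^1$, and
$\vartheta^{1/4}(\lambda)\sup_{-\sigma\le t\le\sigma}(|u'|^2+|u''|)(\lambda+t)$ is
bounded for some $\sigma>0$.
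\end{enumerate}
\end{assumptions}
Polynomial growth of $u$ is assumed as in \cite{LZWQ}. Everything else follows
from Assumptions (1)--(4) of \cite{GKM} after narrowing $\Omega$.

Shifting $\lambda$ and adding a constant to $u$ do not change the determinant.
\emph{We therefore take $\lambda_0=0$ and $u(0)=0$.} In statements that are
uniform in the position of the saddle point, $\vartheta,\nu,g$ are fixed before
this shift, and $u$ runs through a family that satisfies the assumptions uniformly.

Define
\begin{equation}
a_{\ell}=1+\vartheta(\ee^{2\pi\ii\nu}-1),\quad a_{r}=1+\vartheta(\ee^{-2\pi\ii\nu}-1),\quad
b=e^{-2}(1-\vartheta),\quad c=4e^2\vartheta\sin^2\pi\nu,
\end{equation}
so that $a_\ell a_r+bc=1$. The \emph{poles} $s_j$ are the negative zeros of $a_\ell$
and the positive zeros of $a_r$. They are finite in number, and $m_j$ denotes
their orders. We set $q=b/a_\ell$ near the negative poles, $q=-b/a_r$ near the
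positive ones, and
\[
q_j=\lim_{\lambda\to s_j}(\lambda-s_j)^{m_j}q(\lambda)\ne0 .
\]
The contour $\Cc$ is the real axis, indented below the negative poles and above
the positive ones. On its left and right half we put, respectively,
\[
\Lc=\Lc_\ell=-\frac{\ln a_\ell}{2\pi\ii},\quad \Lc_\ell(-\infty)=0,\qquad\qquad
\Lc=\Lc_r=\frac{\ln a_r}{2\pi\ii},\quad \Lc_r(+\infty)=0 .
\]
Each logarithm is continued from its own end, so no monodromy condition is
needed. The derivative $\Lc'$ is pointwise. Under a logarithm, $|\cdot|$ means
the sign that makes the argument positive on $\mathbb R$, continued analytically
along the contour. If $a_\ell a_r(0)\neq0$, let
\begin{gather}
\tau=\Lc_\ell(0)-\Lc_r(0),\qquad
\ln\alpha(\lambda)=\int_\Cc\frac{\Lc(\mu)\,\dd\mu}{\mu-\lambda},\qquad
\ln\varkappa=-\int_\Cc\Lc'(\lambda)\ln|\lambda|\,\dd\lambda,\notag\\
\Gc(\tau)=G(1+\tau)(2\pi)^{-\tau/2}(-\ii\kappa x)^{-\tau^2/2},\qquad
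\Jc=\iint_{\Cc^2}\Lc'(\lambda)\Lc'(\mu)\ln\Bigl|\frac1\lambda-\frac1\mu\Bigr|\,\dd\lambda\,\dd\mu,\notag\\
\Dc[\Cc]=\Gc(\tau)\exp\Bigl\{\Jc+\int_\Cc\Lc\,\dd\ln c\Bigr\}.\label{D}
\end{gather}
Here $G$ is the Barnes function and $\arg(-\ii)=-\pi/2$. At a zero of $c$ the
function $\Lc$ is an integer, so such a zero may be passed on either side. The
same definitions apply to other contours. An integration by parts identifies
\eqref{D} with the leading term in \cite[Theorem~1]{GKM}.

All sums over $\bk=(k_j)$ run over $0\le k_j\le m_j$, and $|\bk|=\sum_jk_j$. The
poles enter through
\begin{equation}\label{H}
\begin{gathered}
\Hc_\bk=\prod_j\gamma_{m_j,k_j}\,f_j^{k_j}d_j^{k_j^2}p_j^{k_j(m_j-k_j)}
\prod_{i<j}\Delta_{ij}^{2k_ik_j},\\
\gamma_{m,k}=(-1)^{k(k-1)/2}\,\frac{G(k+1)G(m-k+1)}{G(m+1)},
\end{gathered}
\end{equation}
where $f_j,d_j,p_j,\Delta_{ij}$ are specified for each theorem.

\subsection{Main results}
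Suppose first that $a_\ell a_r(0)\ne0$, and take
\begin{equation}\label{regdata}
f_j=\frac{\ii c(0)\varkappa^2q_j}{\alpha^2(s_j)},\qquad d_j=\frac1{s_j^{2}},\qquad
p_j=\ii xu'(s_j),\qquad\Delta_{ij}=\frac1{s_i}-\frac1{s_j}.
\end{equation}
Put $\Dc_\bk=\Dc[\Cc]\,\Hc_\bk\,\Gc(\tau+|\bk|)/\Gc(\tau)$. Then $\Dc_\bk=\Ac_\bk X_\bk$,
where $\Ac_\bk$ does not depend on $x$ and
\[
X_\bk=x^{\sum_jk_j(m_j-k_j)-(\tau+|\bk|)^2/2}
\exp\Bigl\{\ii x\sum_jk_ju(s_j)-\ii x\int_\Cc\Lc u'\,\dd\lambda\Bigr\}.
\]
If $a_\ell a_r(0)\neq1$, that is $\tau\notin\mathbb Z$, no $\Ac_\bk$ vanishes. If
$a_\ell a_r(0)=1$, the $\Ac_\bk$ are understood as limits (Section~\ref{sec:poles}).

\begin{theorem}\label{thm:regular}
Let Assumptions (1)--(3) hold and let $a_\ell a_r(0)\neq0$. Then
\begin{equation}\label{main1}
\Det=\sum_\bk X_\bk\Bigl(\Ac_\bk+\OO\Bigl(\frac{\ln^2x}{x}\Bigr)\Bigr).
\end{equation}
If all poles are simple, then $\Dc_\bk=\Dc[\Cc_\bk]$, where $\Cc_\bk$ is obtained by
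moving $\Cc$ across the poles with $k_j=1$. If the saddle point varies in a small
neighbourhood of a real zero $s_*$ of $a_\ell a_r$, then
$\Det=\sum_\bk\Dc_\bk(1+\OO(x^{-1/3}))$, uniformly for $|s_*|\ge x^{-1/4}$.
\end{theorem}

For $n$ simple poles one thus sums the pole-free formula over the $2^n$ ways of
passing them. Fix one such contour $\Cc_*$. Let $\Sc^+=\{s_j^+\}$ be the poles that
it passes as $\Cc$ does, and $\Sc^-=\{s_k^-\}$ the others. With $\alpha$ and $\tau$
computed on $\Cc_*$, the coefficients and matrices of \cite{GKM} are
\[
h_j^+=\frac{q_j}{\alpha^2(s_j^+)},\quad h_k^-=q_k\,(c\alpha)^2(s_k^-),\quad
A^-_{jk}=\frac{h_k^-}{s_j^+-s_k^-},\quad A^+_{kj}=\frac{h_j^+}{s_k^--s_j^+}.
\]
\begin{corollary}
If $a_\ell a_r(0)\ne0$, all poles are simple and $|\Real\tau|<1/2$ on $\Cc_*$, then
\[
\Det=\Dc[\Cc_*]\Bigl\{\det(\mathrm I-\mathrm A^-\mathrm A^+)+\OO\bigl(x^{|\Real\tau|-1/2}\bigr)\Bigr\}.
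\]
\end{corollary}
This proves the conjecture in \cite[Section~7.2]{GKM}, with its invertibility
hypothesis read uniformly in $x$. The non-real zeros included there change the
finite determinant by an exponentially small amount. The additive form above
needs no invertibility.

Next let $s_*$ be a real zero of $a_\ell a_r$ with $|s_*|\le x^{-1/4}$. Let
$m_\ell,m_r\ge0$ be the orders of $a_\ell,a_r$ at $s_*$, and $m=m_\ell+m_r$. Put
\begin{equation}
T=-\frac m{4\pi}\ln\Bigl(s_*^2+\frac{\ln x}x\Bigr)\asymp\ln x,\qquad
\rho=2\sqrt{\frac T{\kappa x}},\qquad \lambda=\frac\rho2\Bigl(w+\frac1w\Bigr),\quad|w|>1 .
\end{equation}
We write $w=w_\lambda$ and call $[-\rho,\rho]$ the gap. Let $\Cc_\rho$ be the part of
$\Cc$ outside the gap. If $s_*$ lies in the gap, it is deleted from the list of
poles. Define
\begin{align}
\Jc(\rho)&=\iint_{\Cc_\rho^2}\Lc'(\lambda)\Lc'(\mu)
\ln\Bigl|\frac{w_\lambda-w_\mu}{w_\lambda w_\mu-1}\Bigr|\,\dd\lambda\,\dd\mu,\notag\\
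F&=-\frac{T^2}4+\int_{\Cc_\rho}\Lc\,\dd\bigl(\ln c-\ii Tw^{-2}\bigr)+\Jc(\rho),\label{F}\\
h(\lambda)&=-\frac{\ii T}{2w_\lambda^2}+\int_{\Cc_\rho}\Lc'(\mu)
\ln\frac{w_\lambda-w_\mu^{-1}}{w_\lambda-w_\mu}\,\dd\mu,\notag\\
\Lambda&=-\ln c(0)-\ii T+2\int_{\Cc_\rho}\Lc'\ln|w|\,\dd\lambda .\notag
\end{align}
The logarithm in $h$ vanishes at $\lambda=\pm\ii\infty$. In \eqref{H} we now take
\begin{equation}\label{critdata}
\begin{gathered}
f_j=\ii q_j\ee^{-\Lambda-2h(s_j)},\qquad d_j=\frac{\rho}{2(s_j^2-\rho^2)},\\
p_j=\ii xu'(s_j)\sqrt{1-\rho^2/s_j^2},\qquad
\Delta_{ij}=\frac{w_{s_i}-w_{s_j}}{w_{s_i}w_{s_j}-1}.
\end{gathered}
\end{equation}
With $\zeta_{\rm R}$ the Riemann zeta function, set
\[
\Dc^{\rm c}_\bk=\ee^{\zeta_{\rm R}'(-1)}(-\ii T)^{-1/12}\,\ee^F\,\Hc_\bk .
\]
Finally, for real $\xi$, with $\arg\xi=\pi$ if $\xi<0$, let
\begin{align*}
\Phi_n(\xi)&=\frac{(-2)^{n(n-1)/2}(2\sqrt\pi)^n}{G(n+1)}\,\xi^{n^2/4}\,
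\ee^{\frac{2n}3\xi^{3/2}}\det\bigl[\Ai^{(i+j)}(\xi)\bigr]_{i,j=0}^{n-1},\\
\Phi_n^{\rm env}(\xi)&=\min(1,|\xi|)^{n^2/4}\max(1,-\xi)^{\frac32\lfloor n^2/4\rfloor}.
\end{align*}

\begin{theorem}\label{thm:critical}
Let Assumptions (1)--(3) hold and fix a sufficiently small $\epsilon>0$. The
following estimates are uniform for $|s_*|\le x^{-1/4}$.
\begin{enumerate}[label=(\roman*)]
\item If $\bigl||s_*|/\rho-1\bigr|\ge\epsilon$, then
\[
\Det=\sum_\bk\Dc^{\rm c}_\bk\Bigl(1+\OO\Bigl(\frac1{\ln x}\Bigr)\Bigr).
\]
\item Let $\bigl||s_*|/\rho-1\bigr|\le\epsilon$. Put $n=m_\ell$ if $s_*<0$ and $n=m_r$ if
$s_*>0$. Let $\xi$ be the real-analytic function of $|s_*|/\rho$ that is given for
$|s_*|<\rho$ by $\xi^{3/2}=3T\int_{|s_*|/\rho}^1\sqrt{1-z^2}\,\dd z$. Then
\[
\Det=\sum_\bk\Dc^{\rm c}_\bk\Bigl(\Phi_n(\xi)+
\OO\bigl(T^{-1/3}(1+|\xi|)^{1/2}\,\Phi_n^{\rm env}(\xi)\bigr)\Bigr).
\]
Here $\bk$ refers only to the poles other than $s_*$, and at $\xi=0$ the product
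$\ee^F\xi^{n^2/4}$ is defined by continuity.
\end{enumerate}
\end{theorem}

For $s_*=0$ the dependence on $x$ can be made explicit. Put $\omega=m/2\pi\ii$ and
$\tau_\rho=\tau_*-\omega\ln(\rho/2)$, and define three constants by
\begin{equation}\label{limits}
\begin{aligned}
\tau_*&=\lim_{\rho\to0}\bigl[\Lc_\ell(-\rho)-\Lc_r(\rho)+\omega\ln\rho\bigr],\\
\ln\varkappa_*&=\lim_{\rho\to0}\Bigl[\frac{\tau_\rho^2-\tau_*^2}{2\omega}-\int_{\Cc_\rho}\Lc'\ln|w|\,\dd\lambda\Bigr],\\
\Jc_*&=\lim_{\rho\to0}\Bigl[\Jc(\rho)+\frac{\tau_\rho^3-\tau_*^3}{3\omega}+\frac{(m_\ell-m_r)^2}{16}\ln\frac\rho2\Bigr].
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:lambert}
Let Assumptions (1)--(3) hold and let $a_\ell a_r(0)=0$. Take $\Hc_\bk$ with the
data \eqref{regdata} and $\varkappa=\varkappa_*$. Put $t_\bk=\tau_*+|\bk|$, and let
$W_\bk\sim\ln x$ solve
\[
W_\bk+\ln W_\bk=\ln\frac{4\pi\kappa x}m+\frac{4\pi\ii\,t_\bk}m .
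\]
Then
\begin{multline*}
\Det=\exp\Bigl\{\int_\Cc\Lc\,\dd\ln c\Bigr\}\sum_\bk\mathcal B_\bk\Hc_\bk
\Bigl(\frac{mW_\bk}{4\pi\ii}\Bigr)^{-1/12}\\
\times\exp\Bigl\{\frac{m^2}{192\pi^2}\bigl(2W_\bk^3+9W_\bk^2+12W_\bk\bigr)
+\frac{(m_\ell-m_r)^2}{32}W_\bk\Bigr\}\Bigl(1+\OO\Bigl(\frac1{\ln x}\Bigr)\Bigr),
\end{multline*}
where
$\ln\mathcal B_\bk=\zeta_{\rm R}'(-1)+\Jc_*+t_\bk^3/3\omega-(m_\ell-m_r)^2t_\bk/16\omega$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Theorems~\ref{thm:regular} and~\ref{thm:lambert} together cover all data that
satisfy Assumptions (1)--(3). Assumptions (5) and (6) of \cite{GKM} are not
needed, nor is the condition at the saddle point in their Assumption (2).
\item For two simple poles, the four terms of \eqref{main1} are those of
\cite[Theorem~2]{GKM}, now each with an error $\OO(x^{-1}\ln^2x)$.
\item In Theorem~\ref{thm:critical}(ii) the error relative to the envelope is
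$\OO(T^{-1/3}+\sqrt\epsilon)$, with a constant independent of $\epsilon$. Letting
$\epsilon\to0$ slowly gives a description with vanishing error across the whole
transition.
\end{enumerate}
\end{remarks}

\section{The Riemann--Hilbert problem and its relation to the determinant}
\label{sec:exact}
\subsection{Reduction to rapid decay}
Narrow $\Omega$ so that its half-width is less than one and all zeros of $a_\ell a_r$
in it are real. Let $\mathsf p$ be the monic polynomial with these zeros, counted
with multiplicity. For small $\varepsilon>0$, multiplying $\vartheta$ by
$\exp\{-\varepsilon\lambda^2\mathsf p^2/(1+\lambda^2)^{\deg\mathsf p}\}$ changes neither the
zeros of $a_\ell,a_r$ nor their orders.

The error constants below involve the tails of $\vartheta$ only through
$\sup|\vartheta|$ and the integrals of $|\vartheta|\ln(2+|\lambda|)$ along horizontal
lines. These are bounded uniformly in $\varepsilon$. Indeed, by subharmonicity of
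$\ln|\vartheta|$ and Jensen's inequality, $|\vartheta|^{1/2}$ is dominated in half the
strip by a constant times a Poisson average of $\vartheta^{1/4}|_{\mathbb R}$, which is
integrable and $\OO(|\lambda|^{-2\eta})$.

As $\varepsilon\to0$ at fixed $x$, the explicit formulae converge. So does the
Fredholm series, by the majorant in \cite[Appendix~B]{GKM}. We may therefore
assume that $\vartheta$ decays like a Gaussian in $\Omega$. A similar regularization
is used in \cite{LZWQ}.

\subsection{The matrix problem}
By analyticity we replace $\mathbb R$ by $\Cc$ in the determinant and in $\sC$. We
allow two modifications of the kernel. The function $e^{-2}$ may be multiplied
by a rational function without zeros or poles on $\Cc$. A rational function that
vanishes at infinity and has no poles on $\Cc$ may be added to $\sC$. We write
$Z=Z[\sC]$ for the resulting determinant. After conjugation by a large power of
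$1+\lambda^2$ the operator is of trace class.

We use the following facts on integrable operators \cite{IIKS,Deift}. One has
$Z\neq0$ if and only if there is a matrix $\chi$, holomorphic off $\Cc$, with
$\chi(\infty)=1$ and $\chi_-=\chi_+(1+2\pi\ii\bE_R\bE_L^\intercal)$. It is unique and
unimodular, and
\begin{equation}\label{chiinv}
\chi^{-1}(\lambda)=1+\int_\Cc\frac{\bE_R(\mu)\mathbf F_L^\intercal(\mu)}{\mu-\lambda}\,\dd\mu,
\qquad\mathbf F_L=(\id+\mathrm V)^{-1}\bE_L .
\end{equation}
Partial fractions give
$(\id+\mathrm V)[\mathbf F_L^\intercal/(\cdot-\lambda')]=\bE_L^\intercal\chi^{-1}(\lambda')/(\cdot-\lambda')$.
Hence
\begin{equation}\label{resolvent}
\int_\Cc\frac{\bE_R(\mu)}{\mu-\lambda}
\Bigl[(\id+\mathrm V)^{-1}\frac{\bE_L^\intercal}{\cdot-\lambda'}\Bigr](\mu)\,\dd\mu
=\frac{\chi^{-1}(\lambda)\chi(\lambda')-1}{\lambda-\lambda'} .
\end{equation}
Let $\sigma^{x,y,z}$ and $\sigma^\pm$ be the Pauli matrices. As in \cite{IIKV,GKM},
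the problem for $\chi$ is equivalent to the following one for
$Y=\chi(1-\sC\sigma^+)$.

\begin{RHp}
Find $Y$ such that $Y(1+\sC\sigma^+)$ is holomorphic off $\Cc$ and tends to $1$ at
infinity, and such that on $\Cc$
\[
Y_+=Y_-J,\qquad J=\begin{pmatrix}a_\ell&-b\\c&a_r\end{pmatrix}.
\]
\end{RHp}
We shall use three factorizations:
\begin{align}
J&=\Bigl(1+\frac c{a_\ell}\sigma^-\Bigr)a_\ell^{\sigma^z}\Bigl(1-\frac b{a_\ell}\sigma^+\Bigr)
=\Bigl(1-\frac b{a_r}\sigma^+\Bigr)a_r^{-\sigma^z}\Bigl(1+\frac c{a_r}\sigma^-\Bigr)\label{fact}\\
&=\Bigl(1+\frac{a_\ell}c\sigma^+\Bigr)\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}
\Bigl(1+\frac{a_r}c\sigma^+\Bigr).\label{factgap}
\end{align}

\subsection{Two finite-rank identities}
Let $\by$ be the first column of $Y$, which is also that of $\chi$. Put
\[
\by^*=(-y_2,y_1),\qquad K(\lambda,\mu)=\frac{\by^*(\lambda)\by(\mu)}{\mu-\lambda}.
\]

\begin{proposition}\label{prop:rational}
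Let $Z[\sC]\ne0$, and let $r$ be rational, zero at infinity and regular on $\Cc$.
Let $\mathrm K$ be the operator with kernel $K(\lambda,\mu)r(\mu)/2\pi\ii$ on small
circles around the poles of $r$. Then $Z[\sC-r]=Z[\sC]\det(\id-\mathrm K)$. If this
is not zero, the new solution is $SY$, where
\[
S(\lambda)=1+\oint\frac{\dd\mu}{2\pi\ii}\,
\frac{r(\mu)\,[(\id-\mathrm K)^{-1}\by](\mu)\,\by^*(\mu)}{\lambda-\mu}.
\]
\end{proposition}
\begin{proof}
The kernel changes by
\[
E_{L,1}(\lambda)E_{R,2}(\mu)\frac{r(\mu)-r(\lambda)}{\lambda-\mu}
=\oint\frac{\dd t}{2\pi\ii}\,r(t)\frac{E_{L,1}(\lambda)E_{R,2}(\mu)}{(\lambda-t)(\mu-t)} .
\]
The first claim follows from $\det(1+AB)=\det(1+BA)$, since the $(2,1)$ entry of
\eqref{resolvent} is $-K$. The ratio $S$ of the two solutions is rational, with
the principal parts of $r\,(S\by)\by^*$. Applying this representation of $S$ to $\by$
gives $(\id-\mathrm K)S\by=\by$.
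\end{proof}

For distinct points $\bmu=(\mu_1,\dots,\mu_N)$, let $Z(\bmu)$ be the coefficient of
$\gamma_1\cdots\gamma_N$ in $Z[\sC-\sum_i\gamma_i/(\lambda-\mu_i)]$. If $Z\ne0$, then
$Z(\bmu)=Z\det[-K(\mu_i,\mu_j)]$. If also $Z(\bmu)\neq0$, the solution tends, as all
$\gamma_i\to\infty$, to
\[
Y^\bmu=\Bigl(1-\sum_{i,j}\frac{\by(\mu_i)(K^{-1})_{ij}\by^*(\mu_j)}{\lambda-\mu_j}\Bigr)Y,
\]
where $K^{-1}$ is the inverse of the matrix $[K(\mu_i,\mu_j)]$. This is the unique
solution of the same problem, modified by requiring that
$Y^\bmu(\lambda-\mu_i)^{-\sigma^z}$ be regular at $\mu_i$. We call the $\mu_i$ charges.
Let $K^\bmu$ be the kernel built from $Y^\bmu$. One more application of
Proposition~\ref{prop:rational} gives
\begin{equation}\label{pivot}
Z(\bmu,\mu)=-K^\bmu(\mu,\mu)\,Z(\bmu).
\end{equation}

Let $[q]$ be the sum of the principal parts of $q$ at a chosen set of poles. We
call $Z=Z[\sC+[q]]$ the determinant \emph{reduced} at these poles. The Fredholm
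series of $\mathrm K$ gives
\begin{equation}\label{expansion}
\Det=\sum_{N\ge0}\frac1{N!}\oint\prod_{i=1}^N\frac{q(\mu_i)\,\dd\mu_i}{2\pi\ii}\;Z(\bmu)
=\sum_\bk Z_\bk .
\end{equation}
Here $Z_\bk$ collects the terms in which $k_j$ variables encircle $s_j$. It is zero
if some $k_j>m_j$, because the corresponding block of $\mathrm K$ has rank at most
$m_j$. Formula \eqref{expansion} also holds when $Z=0$, by analyticity in a
coupling constant multiplying $\bE_R$.

\begin{proposition}\label{prop:christoffel}
Let $s\notin\Cc$. Let a tilde denote the problem in which $e^{-2}$ and $\sC$ are
multiplied by $(\lambda-s)^n$ and the polynomial part of the new $\sC$ is dropped.
\begin{enumerate}[label=(\roman*)]
\item If $n=1$ and $Z\ne0$, then $\widetilde Z=Z\,Y_{11}(s)$.
\item If $\sC$ is regular at $s$ and $\widetilde Z\ne0$, then
\[
Z=\widetilde Z\;\frac{\Wr[P_0,\dots,P_{n-1}](s)}{G(n+1)} .
\]
Here $\Wr$ is the Wronskian, and $P_k$ is the second entry of a row
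$\mathbf p_k\widetilde Y$, where $\mathbf p_k$ is a polynomial row such that
$\mathbf p_k\widetilde Y=(\OO(\lambda^{-1}),\,\lambda^k+\OO(\lambda^{k-1}))$ at infinity.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n=1$. Adding a constant multiple of $e$ to $E$ does not change the kernel.
Hence, up to conjugation by $(\lambda-s)^{1/2}$,
\[
\widetilde V\sim V+\frac{E_{L,2}(\lambda)E_{R,2}(\mu)}{\mu-s},\qquad
V\sim\widetilde V+\frac{\widetilde E_{L,1}(\lambda)
\bigl(\widetilde E_{R,1}+\widetilde\sC(s)\widetilde E_{R,2}\bigr)(\mu)}{\mu-s}.
\]
By \eqref{chiinv}, the two rank-one determinants are $\chi_{11}(s)=Y_{11}(s)$ and
$(\widetilde\chi_{22}-\widetilde\sC\widetilde\chi_{21})(s)=\widetilde Y_{22}(s)$.

For general $n$, divide $\tilde e^{-2}$ successively by
$\lambda-\lambda_1,\dots,\lambda-\lambda_n$, with generic $\lambda_i$ near $s$. Put
$\pi_k=\prod_{i\le k}(\lambda-\lambda_i)$. By uniqueness, after $k$ steps the second row
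of the solution is
\[
\Bigl(\mathbf p_k+\sum_{i<k}c_i\mathbf p_i\Bigr)\widetilde Y\diag(1,\pi_k^{-1}),
\]
where the $c_i$ make it regular at $\lambda_1,\dots,\lambda_k$. By Cramer's rule, its
second entry at $\lambda_{k+1}$ is $D_{k+1}/(D_k\,\pi_k(\lambda_{k+1}))$, where
$D_k=\det[P_{i-1}(\lambda_j)]_{i,j=1}^k$. Generically $D_k\ne0$, since the $P_i$ are
linearly independent. Multiply these factors and let all $\lambda_i\to s$.
\end{proof}

\subsection{The logarithmic derivative}
A dot denotes $\partial_x$. Let $\Gamma$ be the positively oriented boundary of a
substrip of $\Omega$ that contains all contours and poles. Integrals over $\Gamma$
include a factor $\ee^{-\varepsilon\lambda^2}$ with $\varepsilon\downarrow0$.

\begin{proposition}\label{prop:derivative}
Let $Z\neq0$ be a reduced determinant. Suppose that $Y=\Pi\Pc$ up to a
$\lambda$-independent left factor, where $\Pi$ is holomorphic off a contour $\Sigma$ and
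$\Pi(\infty)=1$. Suppose that $\Pi_+=\Pi_-J_\Pi$, with $J_\Pi-1$ rapidly decaying, and
that $\dot\Pc\Pc^{-1}$ is bounded and holomorphic outside $\Gamma$. Put
$Q=\dot\Pc\Pc^{-1}+\frac{\ii u}2\Pc\sigma^z\Pc^{-1}$. Then
\begin{equation}\label{split}
\partial_x\ln Z=\oint_\Gamma\frac{\dd\lambda}{4\pi}\,u\tr(\Pc^{-1}\Pc'\sigma^z)
+\int_\Sigma\frac{\dd\lambda}{2\pi\ii}
\tr\bigl(\Pi_-^{-1}\Pi_-'\dot J_\Pi J_\Pi^{-1}-J_\Pi^{-1}J_\Pi'Q_+\bigr).
\end{equation}
\end{proposition}
\begin{proof}
The first step is that of \cite[Proposition~1]{GKM}. We have $\dot\bE_R=A\bE_R$ and
$\dot\bE_L^\intercal=-\bE_L^\intercal A$, with
$A=\frac{\ii u}2\sigma^z+(\ii u\sC-\dot\sC)\sigma^+$. This matrix is holomorphic inside
$\Gamma$, because $\partial_xe^{-2}=\ii ue^{-2}$ and $\dot q=\ii uq$. Write
$(A(\lambda)-A(\mu))/(\lambda-\mu)$ as a Cauchy integral and use \eqref{resolvent}. This gives
\[
\partial_x\ln Z=\oint_\Gamma\frac{\dd\lambda}{2\pi\ii}\tr(A\chi^{-1}\chi')
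=\oint_\Gamma\frac{\dd\lambda}{2\pi\ii}\,\frac{\ii u}2\tr(Y^{-1}Y'\sigma^z).
\]
The term with $\dot\sC$ drops out, since it is holomorphic and $\OO(\lambda^{-2})$
outside $\Gamma$.

Now insert $Y=\Pi\Pc$. The term $\tr(\Pi^{-1}\Pi'\dot\Pc\Pc^{-1})$ drops out for the same
reason. What remains is the first term of \eqref{split} plus the integral of
$\tr(\Pi^{-1}\Pi'Q)/2\pi\ii$. The jump and pole conditions of $Y\ee^{\ii xu\sigma^z/2}$ do
not depend on $x$, so $\dot\Pi\Pi^{-1}+\Pi Q\Pi^{-1}$ is holomorphic inside $\Gamma$.
Thus $Q$ is holomorphic off $\Sigma$, and $Q_-=\dot J_\Pi J_\Pi^{-1}+J_\Pi Q_+J_\Pi^{-1}$.
Collapsing $\Gamma$ onto $\Sigma$ gives \eqref{split}.
\end{proof}

The only term of \eqref{split} that is not explicit is quadratic in $J_\Pi-1$.
This is what will allow us to integrate in $x$ when the small parameter is only
$1/\ln x$. Contours that shrink with $x$ are held fixed locally when we
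differentiate. All our jumps are piecewise analytic. Hence the small-norm
estimates \cite{DZ,DKMVZ} for $\Pi$ hold up to $\Sigma$, and Cauchy's formula bounds
$\Pi'$.

\section{The case of a saddle point away from the zeros}\label{sec:regular}
\subsection{Parametrix}\label{sec:pc}
Assume that $a_\ell a_r(0)\ne0,1$, and let $Z$ be reduced at all poles. Put $\delta=1$
for fixed data, and $\delta=|s_*|\ge x^{-1/4}$ in the uniform statement. In the latter
case the indentation at $s_*$ has radius $\delta/4$. Let
\[
\epsilon_x=\frac{\ln^C(3/\delta)\,\ln x}{\delta\sqrt x},
\]
where $C$ may grow from line to line.

We open lenses whose boundaries leave $0$ along the diagonals and then run
horizontally. We use the first factorization in \eqref{fact} on the left and the
second on the right. Let $U$ be the last factor in the upper lenses, the inverse
of the first factor in the lower lenses, and $1$ elsewhere. Near each pole,
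$U=1-q\sigma^+$. Therefore $\Pc=\alpha^{-\sigma^z}U$ satisfies the jump condition on $\Cc$
and all pole conditions of the reduced problem.

Near $0$ write $\alpha=\varkappa(\lambda)\lambda^{\tau(\lambda)}\ee^{\pm\pi\ii\Lc_r}$ for
$\pm\Imag\lambda>0$. Here $\tau(\lambda)=\Lc_\ell-\Lc_r$, and $\varkappa(\lambda)$ is holomorphic
with $\varkappa(0)=\varkappa$. Let $\zeta=\sqrt{-xu}$, with $\zeta'(0)>0$. In the disc
$|\lambda|<\delta/\ln x$ we take $\Pc=\mathrm D\alpha^{-\sigma^z}U$, where $\mathrm D$ is the
parabolic cylinder parametrix of \cite{Its} and \cite[Section~4.5]{GKM}. It
solves the local jump problem exactly for every $\tau(\lambda)\notin\mathbb Z$. With
$\tau$ and $\varkappa$ evaluated at $\lambda$, its expansion is
\begin{equation}\label{pc}
\begin{gathered}
\mathrm D=\begin{pmatrix}
1+\frac{\ii\tau(\tau+1)}{4\zeta^2}+\OO(\zeta^{-4})&\frac{\ii\tau}{2b_{21}\zeta}\bigl(1+\OO(\zeta^{-2})\bigr)\\[1ex]
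\frac{b_{21}}\zeta\bigl(1+\OO(\zeta^{-2})\bigr)&1-\frac{\ii\tau(\tau-1)}{4\zeta^2}+\OO(\zeta^{-4})
\end{pmatrix},\\
b_{21}=-\frac{\ee^{\pi\ii(2\tau-1)/4}\,\Gamma(\tau+1)}{2^{\tau+1}\sqrt\pi}\,
c\,\ee^{\ii xu}\varkappa^2\Bigl(\frac\lambda\zeta\Bigr)^{2\tau}.
\end{gathered}
\end{equation}
The error constants grow at most polynomially in $|\tau|$, provided $|\zeta|$ exceeds
a fixed power of $1+|\tau|$ \cite[\S\S12.9, 13.7]{DLMF}. In our case
$\tau=\OO(\ln(3/\delta))$.

The logarithmic derivative of $b_{21}$ is $\OO(\delta^{-1}\ln x)$. Hence
$b_{21}(\lambda)\asymp b_{21}(0)$ in the disc. After conjugation by the constant matrix
$b_{21}(0)^{\sigma^z/2}$, both $J_\Pi-1=\mathrm D-1$ and $x\dot J_\Pi$ are $\OO(\epsilon_x)$ on
the clockwise circle, whatever the value of $\Real\tau$. On the lens boundaries
the jumps are smaller than any power of $x$. Indeed, there
$\ln\alpha=\OO(\ln^2x)$, while $x|\Imag u|\ge x^{1/2}/(C\ln^2x)$. The problem is
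therefore solvable, and $Z\ne0$.

In \eqref{split} the first term is $-\ii\int_\Cc\Lc u'$, and the term with $\Pi_-$ is
$\OO(\epsilon_x^2/x)$. On the circle $Q_+=-\ii\zeta^2\sigma^z/2x$. By \eqref{pc},
\[
\tr(\mathrm D^{-1}\mathrm D'\sigma^z)=-\ii\tau^2(\lambda)\frac{\zeta'}{\zeta^3}
+\frac{\text{holomorphic}}{\zeta^2}+\OO\Bigl(\frac{\epsilon_x^2}{\lambda\zeta^2}\Bigr).
\]
So the last term of \eqref{split} is $-\tau^2/2x+\OO(\epsilon_x^2/x)$. Integration from
$x$ to infinity gives
\begin{equation}\label{Zreg}
Z=\mathfrak c\,\Dc[\Cc]\,\bigl(1+\OO(\epsilon_x^2)\bigr),
\end{equation}
with a constant $\mathfrak c$ independent of $x$.

Only odd orders in $1/\zeta$ occur in the off-diagonal entries of the Neumann
series. Hence, outside the disc,
\[
\Pi_{21}(\lambda)=\frac{b_{21}(0)}{\zeta'(0)\lambda}\bigl(1+\OO(\epsilon_x^2)\bigr),\qquad
\frac{b_{21}(0)}{\zeta'(0)}=\ii c(0)\varkappa^2\frac{\Gc(\tau+1)}{\Gc(\tau)} .
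\]
Near the poles, $K(\mu,\mu)=\alpha^{-2}(\Pi^{-1}\Pi')_{21}$. Charges near the poles are
included by multiplying $\alpha$ by $\prod_i\lambda/(\lambda-\mu_i)$. This replaces $\tau$ by
$\tau+N$ and $\varkappa^2$ by $\varkappa^2\prod_i\mu_i^{-2}$. Induction with \eqref{pivot}
now gives
\begin{equation}\label{Zmu}
\frac{Z(\bmu)}Z=\frac{\Gc(\tau+N)}{\Gc(\tau)}
\prod_i\frac{\ii c(0)\varkappa^2}{\mu_i^2\alpha^2(\mu_i)}
\prod_{i<j}\Bigl(\frac1{\mu_i}-\frac1{\mu_j}\Bigr)^2\bigl(1+\OO(\epsilon_x^2)\bigr).
\end{equation}

\subsection{The integration constant}\label{sec:constant}
\begin{lemma}\label{lem:flip}
Let $\Cc^\sharp$ be obtained by moving the left half of a contour $\Cc$ up across a
simple zero $s$ of $a_\ell$, or the right half down across a simple zero $s$ of
$a_r$. Then
\[
\frac{\Dc[\Cc^\sharp]}{\Dc[\Cc]}=\frac{\Gc(\tau+1)}{\Gc(\tau)}\,
\frac{\ii c(0)\varkappa^2\operatorname{res}_sq}{s^2\alpha^2(s)} .
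\]
\end{lemma}
\begin{proof}
The two cases are mirror images, so we consider $a_\ell$. The function $\Lc$
increases by $1$ between $s$ and $0$. Hence $\tau^\sharp=\tau+1$ and
$\varkappa^\sharp=\varkappa/(-s)$. Above both contours $\alpha^\sharp=\alpha\lambda/(\lambda-s)$, and
the jump relation gives $\alpha^\sharp(s)=sa_\ell'(s)\alpha(s)$. The factor
$\exp\int\Lc\,\dd\ln c$ is multiplied by $c(0)/c(s)=c(0)b(s)$.

The Plemelj formula reads
$\ln\alpha_+=\tau\ln|\lambda|-\int\Lc'(\mu)\ln|\lambda-\mu|\,\dd\mu+\pi\ii\Lc$. It implies
\[
\Jc=\tau\ln\varkappa-\int_\Cc\Lc'\ln\alpha_++\frac{\pi\ii}2\bigl(\Lc_\ell^2(0)-\Lc_r^2(0)\bigr).
\]
We take the residue of $\Lc'$ at $s$ and integrate $\Lc'\ln(\lambda-s)$ by parts. This gives
\begin{multline*}
\int_{\Cc^\sharp}\Lc'\ln\alpha^\sharp_+-\int_\Cc\Lc'\ln\alpha_+\\
=\ln\alpha(s)-\ln\varkappa^\sharp+\pi\ii\bigl(\Lc_\ell(0)+1\bigr)-(\tau+1)\ln(-s)+\ln\alpha^\sharp(s).
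\end{multline*}
Therefore $\ee^{\Jc^\sharp-\Jc}=\ii\varkappa^2/(s^2\alpha^2(s)a_\ell'(s))$, which proves the claim.
\end{proof}

We use the following special case of \cite[Theorem~1]{GKM}, proved for a fixed
phase $u$ in \cite[Theorem~1.2]{LZWQ}.
\begin{quote}
Under Assumptions (1)--(3), if $\vartheta$ decays rapidly in $\Omega$ and
$\sup_\Omega|\vartheta|$ is small enough, then
$\Det=\Dc[\mathbb R](1+\OO(x^{-1}\ln^2x))$.
\end{quote}

Replace $\vartheta$ by $t\vartheta$, with $t\in\mathbb C$. Exclude the finitely many $t$ for
which $a_\ell a_r(0)\in\{0,1\}$. Section~\ref{sec:pc} applies to every
\emph{configuration} of the following kind. The lens boundaries lie in the
regions where their oscillating factors decay, and $\Cc$ runs between them. The
zeros of $a_\ell$ between the left boundaries lie above $\Cc$, and the zeros of $a_r$
between the right boundaries lie below $\Cc$. The determinant is reduced at
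exactly these zeros, real or not. A configuration remains valid for nearby $t$,
and \eqref{Zreg} is locally uniform in $t$. It therefore defines a holomorphic
germ $\mathfrak c(t)$.

For all but countably many $t$ the zeros are simple. For such $t$ we remove the
non-real zeros from a configuration one at a time, beginning with those farthest
from $\mathbb R$. By Proposition~\ref{prop:rational}, \eqref{Zmu} and
Lemma~\ref{lem:flip}, removing $s$ multiplies $Z$ by
\[
1+\frac{\Dc[\Cc^\sharp]}{\Dc[\Cc]}\,(1+\mathrm o(1)).
\]
If $\Imag u(s)>0$, the ratio is exponentially small, and only a lens boundary is
moved across $s$. If $\Imag u(s)<0$, the ratio is exponentially large, and the new
configuration has the contour $\Cc^\sharp$. In both cases $\mathfrak c$ is unchanged.

Thus $\mathfrak c(t)$ does not depend on the configuration, and the germs form one
holomorphic function on a connected set. It equals $1$ for small $t>0$ by the
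quoted result. Hence $\mathfrak c=1$.

\subsection{Contribution of the poles}\label{sec:poles}
Insert \eqref{Zreg} and \eqref{Zmu} into \eqref{expansion}, with circles of radius
$1/|p_j|$. On these circles $q=q_j(\mu-s_j)^{-m_j}\ee^{p_j(\mu-s_j)}$, and for two
variables near the same pole $(\mu^{-1}-\mu'^{-1})^2=d_j^2(\mu-\mu')^2$. All other
factors may be evaluated at the poles. Each replacement has relative error
$\OO(\epsilon_x^2)$. Finally,
\begin{equation}\label{hankel}
\frac1{k!}\oint\prod_{i=1}^k\frac{\ee^{p\mu_i}\dd\mu_i}{2\pi\ii\,\mu_i^m}\prod_{i<j}(\mu_i-\mu_j)^2
=\det\Bigl[\frac{p^{m-1-i-j}}{(m-1-i-j)!}\Bigr]_{i,j=0}^{k-1}=\gamma_{m,k}\,p^{k(m-k)} .
\end{equation}
The integral of the absolute value is of the same order. Thus
$Z_\bk=\Dc_\bk(1+\OO(\epsilon_x^2))$. This gives both estimates of
Theorem~\ref{thm:regular} when $a_\ell a_r(0)\ne1$. For simple poles, iterating
Lemma~\ref{lem:flip} gives $\Dc_\bk=\Dc[\Cc_\bk]$.

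If $a_\ell a_r(0)=1$, add $t\,\mathsf p^2\ee^{-\lambda^2}$ to both $\vartheta$ and $\nu$. For small
$t\ne0$ the poles and their orders are unchanged, while $a_\ell a_r(0)\neq0,1$. We have
$\mathfrak c=1$ for $t>0$, and hence in a punctured disc. The function $Z_\bk/X_\bk$ is
holomorphic in the full disc, and it equals $\Ac_\bk(t)+\OO(x^{-1}\ln^2x)$ on a
circle. By the maximum principle, $\Ac_\bk$ extends holomorphically to $t=0$ and
the estimate holds there. This completes the proof of
Theorem~\ref{thm:regular}.\qed

\subsection{Proof of the Corollary}
Move $\Cc_*$ across $I\subset\Sc^+$ and $I'\subset\Sc^-$. Put $n_j=1$ on $I$, $n_j=-1$ on
$I'$, and $N=|I|-|I'|$. By Lemma~\ref{lem:flip} and the transformation rules in its
proof, $\Dc[\Cc_*]$ is multiplied by
\[
\frac{\Gc(\tau+N)}{\Gc(\tau)}\bigl(\ii c(0)\varkappa^2\bigr)^N
\prod_{j\in I}\frac{h_j^+}{s_j^2}\prod_{j\in I'}\frac{h_j^-}{s_j^2}
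\prod_{\substack{i<j\\ i,j\in I\cup I'}}\Bigl(\frac1{s_i}-\frac1{s_j}\Bigr)^{2n_in_j}.
\]
For $N=0$, Cauchy's determinant formula turns this into
\[
\prod_Ih_j^+\prod_{I'}h_k^-\;\Bigl(\det\Bigl[\frac1{s_j^+-s_k^-}\Bigr]_{I\times I'}\Bigr)^2.
\]
By the Cauchy--Binet formula these terms add up to
$\det(\mathrm I-\mathrm A^-\mathrm A^+)$. A term with $N\ne0$ has relative order at most
$x^{-N^2/2-N\Real\tau}\le x^{|\Real\tau|-1/2}$. If $a_\ell a_r(0)=1$, then $\tau=0$. In that
case $\Dc[\Cc_*]$ is non-zero, and it and the $h^\pm$ are continuous at $t=0$ in the
family of Section~\ref{sec:poles}. So the same conclusion holds.\qed

\section{The case of a saddle point close to a zero}\label{sec:critical}
The substitution $\lambda\to-\lambda$, $\nu\to-\nu$ preserves the determinant and the
asserted formulae. The case $s_*=0$ of Theorem~\ref{thm:critical} follows from the
uniform statement by translating $u$ and passing to the limit at fixed $x$. We
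may therefore assume that $-x^{-1/4}\le s_*<0$ and that $\Cc$ passes below $s_*$.

For $0\le n\le m_\ell$, let $Z^{(n)}$ be the determinant with $e^{-2}$ multiplied by
$(\lambda-s_*)^n$, reduced at all poles outside the gap. We call $n$
\emph{admissible} if $|s_*+\rho|\ge\epsilon\rho$ or $n=m_\ell$. For $n=m_\ell$ the function
$q$ is regular at $s_*$. The definition of $Z^{(m_\ell)}$ is therefore the same
whether or not $s_*$ lies in the gap.

\subsection{Scalar Riemann--Hilbert problem}
Let $\lambda_\ell,\lambda_r$ be complex endpoints within a small multiple of $\rho$ of
$-\rho$ and $\rho$. Deform $\Cc$ through them, and let $\Cc_{\rm o}$ be its part outside
the gap between them. Put $\varrho=(\lambda_r-\lambda_\ell)/2$ and
\[
z=\frac{2\lambda-\lambda_\ell-\lambda_r}{2\varrho}=\frac{w+w^{-1}}2,\qquad
R=\varrho\sqrt{z^2-1},\qquad v=\frac{w+1}{w-1}.
\]
Since $bc=1$ at $s_*$, the function $\phi=-\ln c$ is holomorphic in a fixed disc
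around $0$. Expand it as $\phi=\varphi_0+\sum_{k\ge1}\varphi_k(w^k+w^{-k})$, and let
$h_\phi=\sum_{k\ge1}\varphi_kw^{-k}$. Define
\begin{gather*}
h^{(0)}=h_\phi+\int_{\Cc_{\rm o}}\Lc'(\mu)\ln\frac{w-w_\mu^{-1}}{w-w_\mu}\,\dd\mu,\qquad
\Lambda^{(0)}=\varphi_0+2\int_{\Cc_{\rm o}}\Lc'\ln|w|,\\
F^{(0)}=\frac12\sum_kk\varphi_k^2+\int_{\Cc_{\rm o}}\Lc'\,(\phi-\varphi_0-2h_\phi)
+\iint_{\Cc_{\rm o}^2}\Lc'(\lambda)\Lc'(\mu)\ln\Bigl|\frac{w_\lambda-w_\mu}{w_\lambda w_\mu-1}\Bigr| .
\end{gather*}
Then $h^{(0)}(\infty)=0$. On $\Cc_{\rm o}$ we have $h^{(0)}_+-h^{(0)}_-=2\pi\ii\Lc$, and on the
gap $h^{(0)}_++h^{(0)}_-=\phi-\Lambda^{(0)}$.

For the endpoints $\mp\rho$ we have $\phi=\phi(0)-2\ii Tz^2+\OO(\rho T)$ near the gap.
These three quantities then agree with $h,\Lambda,F$ of Section~\ref{sec:results}
up to $\OO(\rho T^2)$.

Replace $\phi$ by $\phi+n\ln(\lambda-s)$, and continue in $s$ from the upper half-plane
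to $s_*$. With $w_*=w_{s_*+\ii0}$ this gives
\begin{equation}\label{shift}
\begin{gathered}
h^{(n)}=h^{(0)}+n\ln\Bigl(1-\frac1{ww_*}\Bigr),\qquad
\ee^{\Lambda^{(n)}}=\ee^{\Lambda^{(0)}}\Bigl(-\frac{\varrho w_*}2\Bigr)^n,\\
F^{(n)}=F^{(0)}-nh^{(0)}(s_*)-\frac{n^2}2\ln(1-w_*^{-2}).
\end{gathered}
\end{equation}

The singularity of the jump matrix at $s_*$ is removed by multiplying $Y$ by
$(\lambda-s_*)^{n\sigma^z}$ below $\Cc$. The new jump matrix has the original entries
$b,c$ and the diagonal entries
\[
\hat a_\ell=a_\ell(\lambda-s_*)^{-n},\qquad\hat a_r=a_r(\lambda-s_*)^n .
\]
Accordingly, let $\hat\Lc=\Lc+\frac n{2\pi\ii}\ln(\lambda-s_*)$. Let $\hat h=h^{(n)}$ above
$\Cc$ and $\hat h=h^{(n)}-n\ln(\lambda-s_*)$ below. Put
\[
\Theta=\phi-\Lambda^{(n)}-2\hat h,\qquad\hat\tau=\hat\Lc(\lambda_\ell)-\hat\Lc(\lambda_r).
\]
Then
\begin{equation}\label{hprime}
R\hat h'=-\sum_kk\varphi_kw^{-k}+\hat\tau+\int_{\Cc_{\rm o}}\hat\Lc'(\mu)
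\Bigl(\frac{R(\mu)}{\mu-\lambda}-1\Bigr)\dd\mu .
\end{equation}
Indeed, both sides have the same jumps, so they differ by a constant by
Liouville's theorem. The constant is zero because
$\int(\hat h'_+-\hat h'_-)\,\dd\lambda=-2\pi\ii\hat\tau$ over the gap.

Let $n$ be admissible. Then
$|\hat a_\ell(\lambda_\ell)\hat a_r(\lambda_r)|\asymp(|s_*|+\rho)^m\asymp\ee^{-2\pi T}$, so
$\hat\tau=-\ii T+\OO(1)$. If $\Cc_{\rm o}$ needs an indentation at $s_*$, we give it a
radius proportional to $|s_*|$. Then $\hat\Lc'(\mu)=\OO(1/\mu)$ near the part of
$\Cc_{\rm o}$ in a small fixed disc around $0$. In this disc the integral in
\eqref{hprime} is $\OO(\ln(2+|z|))$. Formula \eqref{hprime} also shows that
$\hat h$ is holomorphic in the endpoints, even when $\lambda_\ell$ passes through $s_*$.

\begin{lemma}\label{lem:var}
Let $I_{r},I_\ell$ be the values of $-\frac12R\Theta'$ at $\lambda_r,\lambda_\ell$. As a
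function of $x,\lambda_\ell,\lambda_r$,
\[
\partial_xF^{(n)}=-\oint_\Gamma\frac{\dd\lambda}{2\pi}\,u\,h^{(n)\prime},\qquad
\partial_{\lambda_r}F^{(n)}=\frac{I_r^2}{2\varrho},\qquad
\partial_{\lambda_\ell}F^{(n)}=-\frac{I_\ell^2}{2\varrho}.
\]
\end{lemma}
\begin{proof}
It suffices to treat $n=0$ with a general $\phi$. Let $f=\ii u$ have the
coefficients $f_k$ in the expansion used for $\phi$. Residues give
\[
-\oint\frac{\dd\lambda}{2\pi\ii}fh_\phi'=\sum_kk\varphi_kf_k,\qquad
-\oint_\Gamma\frac{\dd\lambda}{2\pi\ii}\frac{f(\lambda)R(\mu)}{R(\lambda)(\mu-\lambda)}
=(f-f_0-2h_f)(\mu).
\]
This proves the first formula.

For $\partial=2\varrho\,\partial_{\lambda_r}$ we have $\partial w=-vw$ and
$\partial\varphi_k=k\varphi_k+2\sum_{l>k}l\varphi_l$. Hence
\[
\partial\,\frac12\sum k\varphi_k^2=\Bigl(\sum k\varphi_k\Bigr)^2,\quad
\partial(\varphi_0+2h_\phi)=2v\sum k\varphi_k,\quad
\partial\ln\frac{w_\lambda-w_\mu}{w_\lambda w_\mu-1}=v_\lambda v_\mu .
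\]
The integrands in $F^{(0)}$ vanish at the endpoints. Thus
$\partial F^{(0)}=(\int_{\Cc_{\rm o}}\Lc'v-\sum k\varphi_k)^2=I_r^2$. The left endpoint is
symmetric.
\end{proof}

In particular, $F^{(n)}$ is holomorphic in the endpoints for admissible $n$. By
\eqref{hprime},
\[
I_{r,\ell}=\ii T\Bigl(\frac{\varrho^2}{\rho^2}\pm\frac{\lambda_r^2-\lambda_\ell^2}{2\rho^2}-1\Bigr)+\OO(1).
\]
The implicit function theorem gives a unique nearby pair of \emph{soft} endpoints
with $I_r=I_\ell=0$. They lie within $\OO(\rho/T)$ of $\mp\rho$. Since
$\partial_xI_{r,\ell}=\OO(T/x)$, their $x$-derivatives are $\OO(\rho/x)$. Between the two
pairs of endpoints $I_{r,\ell}=\OO(1)$. Lemma~\ref{lem:var} therefore gives
\begin{equation}\label{softreal}
F^{(n)}\big|_{\rm soft}=F^{(n)}\big|_{\mp\rho}+\OO(1/T).
\end{equation}

\subsection{Parametrix}\label{sec:airy}
Let $n$ be admissible, and take either the endpoints $\mp\rho$ or the soft ones. In
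the first case we also allow charges near the reduced poles. They are included
by the substitution
\begin{equation}\label{charges}
\ee^{\hat h}\to\ee^{\hat h}\prod_i\frac{w-w_{\mu_i}^{-1}}{w-w_{\mu_i}},\qquad
\ee^{\Lambda^{(n)}}\to\ee^{\Lambda^{(n)}}\prod_iw_{\mu_i}^2 .
\end{equation}
In a small fixed disc, away from the charges, \eqref{hprime} gives
\begin{equation}\label{Theta}
\partial_z\Theta=-4\ii T\sqrt{z^2-1}+\OO\Bigl(\frac{(1+|z|^2)(1+T|\lambda|)}{|z^2-1|^{1/2}}\Bigr).
\end{equation}
Define $\theta_r$ and $\theta_\ell$, vanishing at their respective endpoints, by
\[
\ee^{-2\theta_r}=\hat a_r^{\pm1}\ee^\Theta,\qquad\ee^{-2\theta_\ell}=\hat a_\ell^{\mp1}\ee^\Theta,
\]
with the upper signs above $\Cc$. By the jump relations of $\hat h$, they are odd
holomorphic functions of $\sqrt{z-1}$ and $\sqrt{-z-1}$, respectively. With
$\theta_0(z)=2\ii T\int_1^z\sqrt{t^2-1}\,\dd t$, we have in small fixed discs around
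$z=\pm1$
\[
\theta_r=\theta_0(z)+\OO(|z-1|^{1/2}),\qquad\theta_\ell=\theta_0(-z)+\OO(|z+1|^{1/2}).
\]

We open lenses from the endpoints at the angle $\pi/4$, and define $U$ as before
with $\hat a_\ell,\hat a_r$. Outside the two discs we take
\[
\Pc=\Xi\,\ee^{-(\hat h+\Lambda^{(n)}/2)\sigma^z}U,\qquad
\Xi=v^{\sigma^y/2}=\frac{1+\sigma^y/w}{\sqrt{1-w^{-2}}} .
\]
On the gap $\Xi_+=\Xi_-(-\ii\sigma^y)$. This accounts for the middle factor in
\eqref{factgap}. After conjugation, the two outer factors have the off-diagonal
entries $\hat a_\ell\ee^{\Theta_-}$ and $\hat a_r\ee^{\Theta_+}$.

For bounded $z$ we have $|\hat a_{\ell}|\le C|\hat a_\ell(\lambda_\ell)|$ and
$|\hat a_r|\le C|\hat a_r(\lambda_r)|$. By \eqref{Theta}, the first entry is therefore
$\OO(\ee^{-T/C})$ on the middle part of the gap and in the right disc. The same
bound holds for the second entry on the middle part and in the left disc.

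On the lens boundaries outside the discs, \eqref{Theta} gives
$J_\Pi-1=\OO(\ee^{-T|z|^2/C})$ as long as $|\lambda|$ is small. Farther out the jumps
are exponentially small in $x$, since $h^{(n)}$ and $\Lambda^{(n)}$ are $\OO(\ln^2x)$.

In the discs we use the Airy parametrix \cite{DKMVZ} in the following form. Let
\[
B_+(\theta)=\sqrt{2\theta/\pi}\,\ee^\theta K_{1/3}(\theta),\qquad
B_-(\theta)=\sqrt{2\theta/\pi}\,\ee^\theta K_{2/3}(\theta),
\]
where $K_{1/3},K_{2/3}$ are Macdonald functions. With $\arg\theta_0=\pi/2$ for $z>1$, put
\[
\Psi(\theta)=\sum_\pm\frac{1\pm\sigma^y}2\times
\begin{cases}\diag\bigl(B_\pm(\ee^{-2\pi\ii}\theta),B_\pm(\ee^{-\pi\ii}\theta)\bigr)&\text{above }\Cc,\\
\diag\bigl(B_\pm(\theta),B_\pm(\ee^{\pi\ii}\theta)\bigr)&\text{below }\Cc .\end{cases}
\]
Write $\theta_r=\theta+\theta_1$, where $\theta=\theta_0$ for the endpoints $\mp\rho$ and
$\theta=\theta_r$ for the soft ones. The matrix $\Xi\ee^{-\theta_1\sigma^z}\Xi^{-1}$ is
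holomorphic and bounded in the disc. We use the relation
$K_\beta(\ee^{\pi\ii}\theta)+K_\beta(\ee^{-\pi\ii}\theta)=2\cos(\pi\beta)K_\beta(\theta)$. It shows that
the bounded matrix
\begin{equation}\label{local}
\Xi\,\ee^{-\theta_1\sigma^z}\Psi(\theta)\,\ee^{\theta_1\sigma^z}\,\ee^{-(\hat h+\Lambda^{(n)}/2)\sigma^z}
\end{equation}
has as its jump the product of the last two factors in \eqref{factgap}. We
multiply it below $\Cc$ by the inverse of the first factor. The result is an exact
local solution, and it is our $\Pc$ in the right disc. The left disc is the mirror
image: $z\to-z$, conjugation by $\sigma^z$, and the last factor of \eqref{factgap}
is inserted above $\Cc$.

On the clockwise circles, up to $\OO(\ee^{-T/C})$, the jump $J_\Pi$ is the
conjugate by $\Xi\ee^{-\theta_1\sigma^z}$ of a matrix with the expansion
\begin{equation}\label{airyexp}
\hat\Psi=1+\frac{\Psi_1}\theta+\frac{\Psi_2}{\theta^2}+\OO(\theta^{-3}),\qquad
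\Psi_1=\frac{(1\mp6\sigma^y)\sigma^z}{72},\qquad[\Psi_2,\sigma^y]=0 .
\end{equation}
The upper sign belongs to the right circle. It follows that the problem is
solvable, with
\begin{equation}\label{Pi}
Y=\ee^{\Lambda^{(n)}\sigma^z/2}\,\Pi\Pc,\qquad\Pi=1+\OO\Bigl(\frac1{T(1+|z|)}\Bigr).
\end{equation}

We record two consequences for the endpoints $\mp\rho$. First, near the reduced poles
\[
\bigl((\Pi\Xi)^{-1}(\Pi\Xi)'\bigr)_{21}=-\frac{\ii\rho}{2(\lambda^2-\rho^2)}\bigl(1+\OO(1/T)\bigr).
\]
Together with \eqref{pivot} and \eqref{charges} this gives
\begin{equation}\label{Zmucrit}
\frac{Z^{(n)}(\bmu)}{Z^{(n)}}=\prod_i\frac{\ii\rho\,\ee^{-\Lambda^{(n)}-2h^{(n)}(\mu_i)}}{2(\mu_i^2-\rho^2)}
\prod_{i<j}\Bigl(\frac{w_{\mu_i}-w_{\mu_j}}{w_{\mu_i}w_{\mu_j}-1}\Bigr)^2\bigl(1+\OO(1/T)\bigr).
\end{equation}
Second, let $|s_*+\rho|\ge\epsilon\rho$. Then Proposition~\ref{prop:christoffel}(i) and
\eqref{shift} give
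\begin{equation}\label{ladder}
\frac{Z^{(n+1)}}{Z^{(n)}}=\frac{\ee^{-h^{(n)}(s_*)}}{\sqrt{1-w_*^{-2}}}\bigl(1+\OO(1/T)\bigr)
=\ee^{F^{(n+1)}-F^{(n)}}\bigl(1+\OO(1/T)\bigr).
\end{equation}

\subsection{Integration of the logarithmic derivative}
Take $n=m_\ell$, the soft endpoints and no charges. We apply
Proposition~\ref{prop:derivative}, after undoing the $x$-independent factor
$(\lambda-s_*)^{n\sigma^z}$ below $\Cc$. By Lemma~\ref{lem:var}, the first term of
\eqref{split} is the total $x$-derivative of $F^{(n)}|_{\rm soft}$.

The lens boundaries and the middle of the gap contribute $\OO(\ee^{-T/C}/x)$. On
the circles we have $\dot\theta=\OO(T/x)$, $\dot J_\Pi=\OO(1/xT)$ and
$\Pi'_-=\OO(1/\rho T)$. The term with $\Pi_-$ is therefore $\OO(1/xT^2)$.

For the last term put $\beta=\frac12\ln v$. On the circles, up to exponentially
small terms,
\[
\Xi^{-1}Q_+\Xi=\dot\beta\sigma^y-\dot\theta\sigma^z,\qquad
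\Xi^{-1}J_\Pi^{-1}J_\Pi'\Xi=\hat\Psi^{-1}\hat\Psi'+\beta'(\hat\Psi^{-1}\sigma^y\hat\Psi-\sigma^y).
\]
In the second expression, the terms of order $1/T$ anticommute with $\sigma^y$, so
they are trace-orthogonal to $\sigma^y$. The terms of order $1/T^2$ commute with
$\sigma^y$, so they are trace-orthogonal to $\sigma^z$. Hence \eqref{airyexp} gives
\[
\tr(J_\Pi^{-1}J_\Pi'Q_+)=\frac{\theta'\dot\theta}{36\theta^2}\pm\frac{\beta'\dot\theta}{3\theta}
+\OO\Bigl(\frac1{\rho xT^2}\Bigr).
\]
At the right endpoint put $y=\lambda-\lambda_r$ and
$\theta=y^{3/2}\exp(\beta_0+\beta_1y+\dots)$. Up to $\OO(y)$,
\[
\frac{\theta'}\theta=\frac3{2y}+\beta_1,\qquad
\frac{\dot\theta}\theta=-\frac{3\dot\lambda_r}{2y}+\dot\beta_0-\beta_1\dot\lambda_r,\qquad
\beta'=-\frac1{4y}+\frac1{8\varrho}.
\]
The residue is $-\dot\beta_0/24-\dot\lambda_r/16\varrho$. The left endpoint gives the
mirror expression. Write $\theta_{r,\ell}\sim M_{r,\ell}(\pm z-1)^{3/2}$, so that
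$M_{r,\ell}=\frac{4\sqrt2}3\ii T+\OO(1)$. Adding the two residues, we obtain
\begin{equation}\label{derivcrit}
\partial_x\ln Z^{(m_\ell)}=\frac{\dd}{\dd x}\Bigl(F^{(m_\ell)}\big|_{\rm soft}-\frac1{24}\ln(M_\ell M_r)\Bigr)
+\OO\Bigl(\frac1{x\ln^2x}\Bigr).
\end{equation}
The second term has the form of the genus-one free energy of a one-cut matrix
model \cite{ACKM}.

\subsection{The integration constant}
For admissible $n$ put, modulo $2\pi\ii$,
\[
\mathcal E_n(x)=\ln Z^{(n)}-F^{(n)}\big|_{\mp\rho}+\tfrac1{12}\ln(-\ii T)-\zeta_{\rm R}'(-1).
\]
We keep $u$ fixed and integrate \eqref{derivcrit} from $x$ to $x_1=s_*^{-4}\ge x$.
With \eqref{softreal} this gives
$\mathcal E_{m_\ell}(x)=\mathcal E_{m_\ell}(x_1)+\OO(1/\ln x)$. By \eqref{ladder}, applied at $x_1$
and, if $n\ne m_\ell$, at $x$, we get
\[
\mathcal E_n(x)=\mathcal E_0(x_1)+\OO(1/\ln x).
\]

At $x_1$, the determinant $Z^{(0)}$ is the one in \eqref{Zreg}. There
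$\rho/|s_*|=\OO(x_1^{-1/4}\sqrt{\ln x_1})$, and $\Lc'=\OO(1/(|s_*|+|\lambda|))$ near $0$. Hence
$\Lc$ is almost constant on each half of the gap. Moreover,
\[
\frac{w_\lambda-w_\mu}{w_\lambda w_\mu-1}=\frac\rho2\Bigl(\frac1\mu-\frac1\lambda\Bigr)
\frac{(1+w_\lambda^{-2})(1+w_\mu^{-2})}{(1-w_\lambda^{-1}w_\mu^{-1})^2}.
\]
Put $\tau_0=-\ii T$, so that $(\rho/2)^2=\tau_0/(-\ii\kappa x_1)$. Then \eqref{F} becomes
\[
F=\int_\Cc\Lc\,\dd\ln c+\Jc+\frac{\tau^2}2\ln\frac{\tau_0}{-\ii\kappa x_1}
-\tau\tau_0+\frac{\tau_0^2}4+\OO(x_1^{-1/5}).
\]
The $\tau_0$-derivative of the explicit terms is $(\tau_0-\tau)^2/2\tau_0$, and
$\tau_0-\tau=\OO(1)$. So we may replace $\tau_0$ by $\tau$ at a cost of $\OO(1/T)$. We
compare the result with \cite[\S5.17]{DLMF}
\[
\ln\Gc(\tau)=\frac{\tau^2}2\ln\frac\tau{-\ii\kappa x_1}-\frac{3\tau^2}4-\frac{\ln\tau}{12}
+\zeta_{\rm R}'(-1)+\OO(\tau^{-2}).
\]
This shows that $\mathcal E_0(x_1)=\OO(1/\ln x_1)$. Thus, for every admissible $n$,
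\begin{equation}\label{Zcrit}
Z^{(n)}=\ee^{\zeta_{\rm R}'(-1)}(-\ii T)^{-1/12}\,\ee^{F^{(n)}}\bigl(1+\OO(1/\ln x)\bigr).
\end{equation}
Here and below the endpoints are $\mp\rho$.

Insert \eqref{Zcrit} and \eqref{Zmucrit} with $n=0$ into \eqref{expansion}, and use
\eqref{hankel} as before. The logarithmic derivative of
$(\mu-s_j)^{m_j}q\,\ee^{-2h}$ near $s_j$ is $p_j(1+\OO(1/T))$, with $p_j$ as in
\eqref{critdata}. For $s_j=s_*$ this follows from \eqref{Theta}, and for the other
poles it is immediate. This proves Theorem~\ref{thm:critical}(i).\qed

\subsection{A zero at the edge of the gap}
Let $|s_*+\rho|\le\epsilon\rho$ and $n=m_\ell$. Let $Z$ be the original determinant,
reduced at the poles other than $s_*$. Apply
Proposition~\ref{prop:christoffel}(ii) with finite $\gamma_i$, and let
$\gamma_i\to\infty$. This gives
\begin{equation}\label{edgeexact}
Z(\bmu)=Z^{(n)}(\bmu)\prod_i(\mu_i-s_*)^n\;\frac{\Wr[P_0,\dots,P_{n-1}](s_*)}{G(n+1)},
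\end{equation}
where the $P_k$ belong to the solution \eqref{Pi} with charges. Since $n=m_\ell$, the
discs of Section~\ref{sec:airy} can be chosen independently of $\epsilon$.

If $\Pi$ and $\Psi$ are replaced by $1$, one may take
\[
P_k^0=\ee^{\hat h}\,(\rho w/2)^k\,(1-w^{-2})^{-1/2}.
\]
Indeed, the row $(\ii w^{-k-1},w^k)(1-w^{-2})^{-1/2}$ has the jump of $\Xi$, so it is a
polynomial row times $\Xi$. The Wronskian of the $P_k^0$ is
$G(n+1)\,\ee^{n\hat h}(1-w^{-2})^{-n^2/2}$. We also have
\[
\mu-s_*=-\frac{\rho w_*}2\Bigl(1-\frac{w_\mu}{w_*}\Bigr)\Bigl(1-\frac1{w_\mu w_*}\Bigr).
\]
By this identity, \eqref{shift} and \eqref{charges}, the right-hand side of
\eqref{edgeexact} with $P_k^0$ in place of $P_k$ equals the product of the right-hand
sides of \eqref{Zcrit} and \eqref{Zmucrit} for $n=0$. It therefore remains to show that
\begin{equation}\label{ratio}
\frac{\Wr[P_k](s_*)}{\Wr[P_k^0](s_*)}=\Phi_n(\xi)
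+\OO\bigl(T^{-1/3}(1+|\xi|)^{1/2}\Phi_n^{\rm env}(\xi)\bigr).
\end{equation}

Let $\xi(z)$ be the conformal coordinate at $z=-1$ with
$\frac23\xi^{3/2}=-\theta_0(-z)$ above $\Cc$. Its value at $s_*$ is the $\xi$ of the
theorem. The extra factor $1+\hat a_r\sigma^+/c$ in the left parametrix does not
affect the Wronskian, because $\hat a_r$ vanishes at $s_*$ to order at least $n$.
The second column of the parametrix then involves only
\[
B_+=2\sqrt\pi\,\xi^{1/4}\ee^{\frac23\xi^{3/2}}\Ai(\xi),\qquad
B_-=-2\sqrt\pi\,\xi^{-1/4}\ee^{\frac23\xi^{3/2}}\Ai'(\xi).
\]
Up to a common scalar factor, they are multiplied by $v^{-1/2}$ and $v^{1/2}$,
respectively, and by bounded holomorphic vectors.

For the polynomial rows we take the polynomial parts of the unperturbed rows
times $\Pi^{-1}$. The coefficients of $\Pi-1$ at $z=\infty$ are $\OO(1/T)$, so this is a
perturbation of relative size $1/T$. Expanding in $T^{-2/3}\xi$, we obtain
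\[
P_k=\mathsf g\,\rho^k\sum_{l\ge0}f_{kl}T^{-l/3}A_l,\qquad
P_k^0=\mathsf g\,\rho^k\sum_{l\ge0}f^0_{kl}T^{-l/3}A^0_l,
\]
with a common holomorphic factor $\mathsf g$ and
\[
A_{2l}=\xi^l\Ai,\qquad A_{2l+1}=-\xi^l\Ai',\qquad
A_l^0=\frac{\xi^{l/2-1/4}\,\ee^{-\frac23\xi^{3/2}}}{2\sqrt\pi}.
\]
Here $|f^0_{kl}|+T|f_{kl}-f^0_{kl}|\le C^{l+1}$. Also $\det[f^0_{kl}]_{k,l<n}\asymp1$, because
$P_k^0/P_0^0=(\rho w/2)^k$, and $w+1$ and $T^{-1/3}\sqrt\xi$ are equivalent local
coordinates.

We expand both Wronskians by the Cauchy--Binet formula. The leading terms have
the indices $0,\dots,n-1$. The function $(-\partial_\xi)^l\Ai$ equals $A_l$ plus a
constant linear combination of lower $A$'s. Hence
\begin{align*}
\Wr_\xi[A_0,\dots,A_{n-1}]&=(-1)^{n(n-1)/2}\det[\Ai^{(i+j)}],\\
\mathcal W^0:=\Wr_\xi[A^0_0,\dots,A^0_{n-1}]&=
\frac{G(n+1)\,\xi^{-n^2/4}\,\ee^{-\frac{2n}3\xi^{3/2}}}{2^{n(n-1)/2}(2\sqrt\pi)^n}.
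\end{align*}
Their ratio is $\Phi_n$. For indices $l_1<\dots<l_n$ with excess
$L=\sum_il_i-n(n-1)/2$, we claim that
\begin{equation}\label{wrbound}
\bigl|\Wr_\xi[A_{l_1},\dots,A_{l_n}]\bigr|\le C^{L+1}(1+|\xi|)^{L/2}\,\Phi_n^{\rm env}(\xi)\,|\mathcal W^0| .
\end{equation}
For $|\xi|\le1$ this is clear. For $\xi\ge1$, take out the common factor
$\ee^{-\frac23\xi^{3/2}}$ and use Cauchy's estimate on a disc of radius $\xi/2$.

For $\xi\le-1$ we use the variable $t=\frac23|\xi|^{3/2}$. Each $A_l$ is a sum of
$\ee^{\pm\ii t}$ times holomorphic amplitudes of size $C^{l+1}|\xi|^{l/2-1/4}$. In the
Wronskian we may replace $\partial_t^i$ by
$(\partial_t^2+1)^{\lfloor i/2\rfloor}\partial_t^{i-2\lfloor i/2\rfloor}$. Each factor $\partial_t^2+1$
gains a power $1/t$. Since
$\sum_{i<n}\lfloor i/2\rfloor=n(n-1)/2-\lfloor n^2/4\rfloor$, this proves \eqref{wrbound}.

The Wronskians of the $A^0_l$ obey the same bound without the factor
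$\Phi_n^{\rm env}$. For small $\epsilon$, the terms with $L\ge1$ thus form convergent
series in $T^{-1/3}(1+|\xi|)^{1/2}$. This proves \eqref{ratio}. Integrating over the
charges as before gives Theorem~\ref{thm:critical}(ii).\qed

\subsection{The saddle point on the zero}
Let $s_*=0$. Near $0$ we have $\Lc'=m_{\ell}/(2\pi\ii|\lambda|)+\OO(1)$ on the left and
$\Lc'=m_{r}/(2\pi\ii|\lambda|)+\OO(1)$ on the right. In this subsection, $\simeq$ means
equality up to $\OO(\rho|\ln\rho|^3)$. The substitution $|\lambda|=\rho\cosh t$ gives
\[
\int_{\Cc_\rho}\Lc'v^{\pm1}\,\dd\lambda\simeq\tau_\rho\pm\frac{m_r-m_\ell}{4\ii}.
\]
Lemma~\ref{lem:var} with $\phi=0$, and the identity
$\rho\,\partial_\rho\ln w=-(v+v^{-1})/2$, then give
\[
\rho\,\partial_\rho\Jc(\rho)\simeq\tau_\rho^2-\frac{(m_\ell-m_r)^2}{16},\qquad
\rho\,\partial_\rho\int_{\Cc_\rho}\Lc'\ln|w|\simeq-\tau_\rho .
\]
Hence the limits \eqref{limits} exist, and they are attained with this accuracy.

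Put $\tau_0=-\ii T=-\ii\kappa x\rho^2/4$. Since
$\int_0^\infty\ee^{-2t}\tanh t\,\dd t=\ln2-\frac12$, we have
\[
\int_{\Cc_\rho}\Lc\,\dd(\ln c+\tau_0w^{-2})\simeq\int_\Cc\Lc\,\dd\ln c-\tau_0\Bigl(\tau_\rho+\frac\omega2\Bigr).
\]
Also $h(s_j)\simeq\ln\alpha(s_j)$. The logarithm of the ratio of $\Hc_\bk$ with the data
\eqref{critdata} to the $\Hc_\bk$ of Theorem~\ref{thm:lambert} is therefore
\[
\simeq|\bk|^2\ln\frac\rho2-|\bk|\tau_0-|\bk|\,\frac{\tau_\rho^2-\tau_*^2}\omega .
\]
With $\tau_1=\tau_\rho+|\bk|$, and with $\Hc_\bk$ as in Theorem~\ref{thm:lambert}, we obtain
\begin{multline*}
\ln\frac{\Dc^{\rm c}_\bk}{\Hc_\bk}\simeq\int_\Cc\Lc\,\dd\ln c+\zeta'_{\rm R}(-1)+\Jc_*
+\frac{t_\bk^3}{3\omega}-\frac{\ln\tau_0}{12}-\frac{(m_\ell-m_r)^2}{16}\ln\frac\rho2\\
-\frac{\tau_1^3}{3\omega}-\tau_0\Bigl(\tau_1+\frac\omega2\Bigr)+\frac{\tau_0^2}4 .
\end{multline*}
At fixed $x$, the derivative of the second line with respect to $\ln\rho$ is
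$(\tau_1-\tau_0)^2=\OO(1)$. At a cost of $\OO(1/T)$ we may therefore move $\ln\rho$ by
$\OO(1/T)$ to the complex value at which $\tau_0=\tau_1$. There
$\tau_0=\omega W_\bk/2$ and $\ln(\rho/2)=t_\bk/\omega-W_\bk/2$. Substitution gives
Theorem~\ref{thm:lambert}.\qed

\subsection{A Fredholm minor}
The field correlation function of the impenetrable Bose gas is given by the minor
\[
\mathcal M=\ii\lim_{\lambda\to\infty}\lambda Y_{12}(\lambda)\,\Det,
\]
continued analytically to the zeros of the determinant \cite[Section~5.6]{GKM}.

\begin{proposition}
Let $\vartheta$ decay like a Gaussian in $\Omega$. If $a_\ell a_r(0)\ne0,1$,
Theorem~\ref{thm:regular} holds for $\mathcal M$ after the $\bk$-th term is multiplied by
\[
\frac{\Gc(\tau+|\bk|-1)}{c(0)\varkappa^2\,\Gc(\tau+|\bk|)}\prod_js_j^{2k_j}.
\]
Theorem~\ref{thm:critical}(i) holds for $\mathcal M$ after the $\bk$-th term is multiplied
by $\frac\rho2\,\ee^\Lambda\prod_jw_{s_j}^{2k_j}$.
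\end{proposition}
\begin{proof}
Expand $S\det(\id-\mathrm K)$ in Proposition~\ref{prop:rational} by Fredholm's series
for the first minor. This shows that \eqref{expansion} remains true when the
left-hand side is multiplied by the solution of the original problem and
$Z(\bmu)$ is multiplied by $Y^\bmu$. The coefficient of $1/\lambda$ in $Y_{12}^\bmu$ is read
off from \eqref{pc} in the first case, and from \eqref{Pi} and \eqref{charges} in
the second.
\end{proof}

Consider the thermal Bose gas. In the unshifted variable,
\[
u=\lambda-\frac{\lambda^2}{2\lambda_0},\qquad g=0,\qquad\nu=\frac12,\qquad
\vartheta=\frac1{1+\ee^{\beta(\lambda^2-k_F^2)}},\qquad\beta,k_F>0 .
\]
On the ray $\lambda_0=k_F$ we have $m_\ell=m_r=1$ and $\Real\tau_*=-1/2$, and there is one
further simple pole at $-k_F$. Thus $|\ee^{-\Lambda}|\asymp1/\rho$, and the term of
$\mathcal M$ with $k_1=1$ exceeds the other by a factor of order $\rho^{-2}$. Its amplitude
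is explicit. In particular,
\[
\ln|\mathcal M|=\frac x{2\pi}\int_{\mathbb R}\Bigl|1-\frac\lambda{k_F}\Bigr|\ln|1-2\vartheta|\,\dd\lambda
+\frac{\ln^3x}{24\pi^2}-\frac{\ln^2x\,\ln\ln x}{8\pi^2}+\OO(\ln^2x).
\]

\section{Discussion}\label{sec:discussion}
For one non-degenerate saddle point, we have obtained the asymptotics of the
determinant for every configuration of real zeros of $a_\ell$ and $a_r$. When the
saddle point is away from the zeros and the poles are simple, the answer is the
pole-free formula summed over contours. The conjecture of \cite{GKM} is the
dominant part of this sum. When the saddle point lies on a zero, the correction
to the exponential behaviour of each term grows faster than any power of $x$.

Some questions remain. We have not computed the corrections in powers of
$1/\ln x$, which a numerical comparison on the critical ray would probably
require. When $a_\ell a_r(0)=1$, some amplitudes in \eqref{main1} may vanish, and
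Theorem~\ref{thm:regular} then only bounds those terms. Phases with several saddle
points, such as that of the XX chain in the time-like regime, are not treated.
The finite-rank identities of Section~\ref{sec:exact} do not use the uniqueness of
the saddle point and should be useful there as well.

\end{document}
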